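# Minimax Subsample Size in Logistic and Cox Regressions with Rare Events

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-step subsampling replaces a massive data set by a weighted subsample chosen with the help of a pilot estimate. With $m$ events, the usual optimal sampling probabilities typically need on the order of $m/\varepsilon$ rows to keep the efficiency loss below $\varepsilon$. We determine how many rows are needed when every design is allowed. Suppose there are $r$ covariates, and the subsample must be valid wherever the linear predictors are within $R$ of those of the pilot. For logistic regression the worst-case size is of order

$$\min\Big\{r^{K+1},\ \frac m\varepsilon R^{2K}\Big\},\qquad K=\Big\lfloor\frac{\log(m/\varepsilon)}{\log(r/R^2)}\Big\rfloor ,$$

when $K$ is bounded and $mR^2/\varepsilon\ge r\log r$. The upper bound is non-asymptotic, needs no distributional assumption, and is attained by a new calibrated design. The lower bound covers all selection rules and all real weights. It extends to arbitrary summaries and estimators, and it holds up to logarithms for random binary designs. The same order, up to logarithms, is optimal for Cox regression with arbitrary time-dependent covariates when sampled risk sets may carry signed weights.

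**Keywords:** Calibration; Imbalanced data; Lower bounds; Relative efficiency; Time to event analysis.

## 1. Introduction

Regression on tens of millions of records strains both memory and running time, and a common remedy is to fit the model to a weighted subsample. Informative sampling probabilities have been developed for logistic regression (Fithian and Hastie, 2014; Wang, Zhu and Ma, 2018; Wang, Zhang and Wang, 2021) and for the Cox model (Keret and Gorfine, 2023). These procedures first compute a pilot estimate and then use it to choose the subsample. When events are rare, all cases are kept and only the non-cases are sampled.

Agassi, Keret and Gorfine (2024) asked how large the subsample should be, and gave tools for choosing its size when rows are drawn independently. For such designs, an efficiency loss of $\varepsilon$ typically costs on the order of $m/\varepsilon$ rows, where $m$ is the number of events. Their two data analyses retain about 0.5 and 1.8 million rows, for models with 180 and 103 coefficients. It remained open whether this cost belongs to the problem or to the design.

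Independent sampling can be improved by stratification (Wang, Wang and Hu, 2026), or by adding full-data scores or moments to the subsample (Su, Wang and Wang, 2023; Su and Wang, 2024, 2025; Wang, Zeng and Lin, 2024). This theory is asymptotic in fixed dimension, and the one-step methods need a subsample much larger than $\sqrt n$. Coresets control the relative error of the loss function (Munteanu et al., 2018; Alishahi et al., 2026). Their size grows as the inverse square of that error, so at statistical precision they guarantee nothing below order $m$. To our knowledge, the smallest sufficient size over all designs was not known for either model.

This work makes three contributions:

1. We give a design for logistic regression, calibrated thinning, and bound its loss on every data set. One subsample serves all submodels, convex penalties and case series whose fits lie near the pilot.
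2. We prove matching lower bounds, which identify the optimal size. An accurate pilot reduces the size from $m/\varepsilon$ to a quantity that depends only on $r$ and $\varepsilon$. With a crude pilot and more than polylogarithmically many covariates, no design improves on $m/\varepsilon$ by a polynomial factor.
3. We obtain the same size, up to logarithms, for Cox regression.

Several ingredients come from earlier work. Exact matching of totals is the principle of calibration and balanced sampling (Deville and Särndal, 1992; Deville and Tillé, 2004). Huggins, Adams and Broderick (2017) summarize logistic likelihoods by polynomial statistics. The closest results we know concern softmax attention: Chen et al. (2026) combine polynomial sketches with discrepancy methods, and Haverbeck et al. (2026) balance leading directions exactly while sampling the rest. Our thinning step is the Gaussian projection of Rothvoss (2017), iterated as in Reis and Rothvoss (2020) and Lau, Wang and Zhou (2024). A Gaussian comparison for this projection also appears in Anand (2026). Our encoding argument is in the spirit of Carlson et al. (2019).

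Section 2 treats logistic regression, Section 3 treats Cox regression, and Section 4 discusses limitations. All proofs are in the Supplementary Material (SM).

## 2. Optimal Subsample Size for Logistic Regression with Rare Events

### 2.1 Notation and Formulation

Throughout, $C$ is an absolute constant whose value may change, $|\cdot|$ is the Euclidean norm, and $\|u\|_H^2=u^THu$. The data are treated as fixed.

Let $(D_i,X_i)$, $i=1,\dots,n$, be the observations, with $X_i\in\mathbb R^r$ including the intercept. Let $\mathcal N=\{i:D_i=0\}$, $n_0=|\mathcal N|$ and $\mu(t)=e^t/(1+e^t)$. For weights $w$ on the non-cases, set

$$\ell_w(\beta)=\sum_{i\notin\mathcal N}\log\mu(X_i^T\beta)+\sum_{i\in\mathcal N}w_i\log\{1-\mu(X_i^T\beta)\}.$$

The full log-likelihood $\ell$ corresponds to $w\equiv1$. The subsample size is the number of non-zero weights.

Let $b$ be the pilot estimate, and define

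$$v_i=\mu'(X_i^Tb),\qquad m=\sum_{i\in\mathcal N}v_i,\qquad H=\sum_{i\in\mathcal N}v_iX_iX_i^T .$$

We assume that $H$ is invertible. The quantity $m$ is at most the number of events predicted by the pilot, and we call it the effective number of events. When events are rare, $H$ is close to the full information matrix at $b$.

The final fit is unknown when the subsample is chosen. We therefore require accuracy throughout the region

$$\mathcal B=\Big\{\beta:\max_{i\in\mathcal N}|X_i^T(\beta-b)|\le R\Big\},\qquad 0<R\le1,$$

and define the efficiency loss as

$$\mathcal L(w)=\frac1r\sup_{\beta\in\mathcal B}\|\nabla\ell_w(\beta)-\nabla\ell(\beta)\|^2_{H^{-1}}. \tag{1}$$

This is a uniform version of the usual criterion. For $q$ independent draws, the expectation of the quantity under the supremum, divided by $r$, is $n^2\operatorname{tr}(H^{-1}\mathbf K^R)/(qr)$, with $\mathbf K^R$ as in Theorem 1 of Agassi et al. (2024). That is the standardized trace of their excess variance. It is of order $m/q$ when the rows have comparable leverages.

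The loss (1) controls the estimators themselves.

**Lemma 1.** *Let $\Theta\subseteq\mathcal B$ be closed and convex, and let $P$ be a finite convex penalty. If $\widehat\beta$ and $\widetilde\beta$ maximize $\ell-P$ and $\ell_w-P$ over $\Theta$, then*

$$\|\widetilde\beta-\widehat\beta\|_H^2\le e^{2R}\,r\,\mathcal L(w).$$

In regular problems the squared statistical error of the full-data maximum likelihood estimator (MLE) is about $r$ in this norm. Hence $\mathcal L(w)\le\varepsilon$ makes the squared subsampling error a fraction $O(\varepsilon)$ of the squared statistical error. Note that $\mathcal L(w)$ does not depend on the cases.

### 2.2 Two-Step Algorithm

Fix an integer $K\ge1$. The design repeatedly perturbs the weights at random and calibrates them back, so that the first $K$ derivatives of the log-likelihood at $b$ never change. Each round sets a fixed fraction of the weights to zero.

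> **Algorithm 1: Logistic Regression, Calibrated Thinning**
>
> **Step 1.** Compute $b$. For $i\in\mathcal N$, set $w_i=1$ and $A_i=H^{-1/2}X_iX_i^TH^{-1/2}$. Let $\phi_i$ list the Taylor coefficients of degrees $1,\dots,K$ of $\log\{1-\mu(X_i^T\beta)\}$ at $b$.
>
> **Step 2.** While the number $\nu$ of non-zero weights exceeds $q$, do the following.
>
> (i) Let $I=\{i:w_i>0,\ w_iv_i\le4m/\nu,\ w_iv_i\operatorname{tr}A_i\le4r/\nu\}$.
>
> (ii) Draw a standard normal $g\in\mathbb R^I$. Let $s$ be the Euclidean projection of $8g$ onto
> $$\Big\{s\in[-1,1]^I:\ \sum_{i\in I}s_iw_i\,(\phi_i,\ v_i,\ v_i\operatorname{tr}A_i)=0\Big\}.$$
>
> (iii) If at least $\nu/10$ entries of $s$ equal $-1$ and $\|\sum_{i\in I}s_iw_iv_iA_i\|_{\rm op}\le128\pi\sqrt{r\log(2r)/\nu}$, replace $w_i$ by $w_i(1+s_i)$ for $i\in I$. Otherwise draw again.
>
> Finally, maximize $\ell_w$ over $\mathcal B$.

Let $\Lambda=\min_{i\in\mathcal N}|X_i^Tb|$ and $\rho=\max\{1,\min(K,\Lambda-2)\}$. Thus $\rho\ge1$ always, and $\rho=K$ when events are rare enough.

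**Theorem 1.** *Suppose that*

$$q\ge C\Big\{\binom{r+K}{K}+r\log(2r)\Big\}. \tag{2}$$

*For every data set and every pilot, Algorithm 1 returns at most $q$ non-zero weights, all positive, and*

$$E\,\mathcal L(w)\le C\,\frac mq\Big(\frac{6R}{\rho}\Big)^{2K}.$$

*Moreover, for each $\beta\in\mathcal B$, the second-moment matrix of $\nabla\ell_w(\beta)-\nabla\ell(\beta)$ is at most $C(m/q)(6R/\rho)^{2K}H$.*

The second statement bounds the score error in each direction separately, as is needed for a single coefficient. The constraints in (ii) may be imposed within blocks of $O\{\binom{r+K}K\}$ rows, which makes the expected cost linear in $n$ for given $r$ and $K$.

Theorem 1 also applies to nearly balanced data. Let $\mathcal N$ consist of all rows, and let $\phi_i$ list the Taylor coefficients of the $i$th log-likelihood term. The proof is unchanged, because the Taylor remainder does not involve $D_i$.

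### 2.3 Lower Bounds

The obstruction to smaller subsamples is an interaction of order $K+1$. Such an interaction has about $r^{K+1}$ free entries, and it affects the score on $\mathcal B$ at scale $R^K$.

Below, a data set may have fewer than $r$ covariates, and (1) is still normalized by $r$.

**Theorem 2.** *There is an absolute constant $c_*>0$ with the following property. Let $K,m\ge1$ be integers, let $L=\lfloor(r-1)/(K+1)\rfloor\ge1$, and let $N$ be a positive multiple of $L$ with*

$$N\le\min\Big\{L^{K+1},\ \frac m\varepsilon\Big(\frac{c_*R}{K}\Big)^{2K}\Big\}. \tag{3}$$

*Then there are a pilot $b$ and a finite family of data sets, each with at most $r$ covariates, $m$ cases, an effective number of events at most $m$, and $\widehat\beta_{MLE}\in\mathcal B$, such that the following hold.*

*(a) On each data set, every real weight vector with at most $N/2$ non-zero entries has $\mathcal L(w)>\varepsilon$.*

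*(b) Consider any randomized summary of at most $N/6$ bits, computed from the non-cases and $b$. Let $\widetilde\beta$ be any estimator computed from the summary, $b$ and all the cases. Then $E\|\widetilde\beta-\widehat\beta_{MLE}\|_H^2>\varepsilon r$ for some data set in the family.*

*The number of non-cases can be taken as small as $C2^K\max(m,N)$, or arbitrarily large.*

Part (b) covers sketches, stored moments and synthetic data, as well as subsamples with any estimator. A row of these data sets is described by $O(K\log r)$ bits. So a subsample with $t$-bit weights needs at least $N/\{C(K\log r+t)\}$ rows, however it is analyzed.

The family in Theorem 2 is constructed for the purpose. The next result shows that typical designs are nearly as hard.

**Theorem 3.** *Fix $K\ge1$. There is a constant $C_K$ with the following property. Let the non-cases have an intercept and $r-1\ge K+1$ independent uniform $\pm1$ covariates. Let $b=(\alpha,0,\dots,0)^T$ with $e^\alpha\le2^{-K}/9$. Suppose that $m\ge1$, $R\ge1/n_0$ and $\min(n_0,m/\varepsilon)\ge C_Kr$. Then, with probability tending to one as $n_0\to\infty$, every real weight vector with $\mathcal L(w)\le\varepsilon$ has at least*

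$$\min\{r^{K+1},\ (m/\varepsilon)R^{2K},\ n_0\}\big/(\log n_0)^{C_K}$$

*non-zero entries.*

### 2.4 Subsample Size Based on Relative Efficiency

Let $m$ be an integer and write $T=m/\varepsilon$. Consider all data sets and pilots with at most $r$ covariates and an effective number of events at most $m$. Let $q^*$ be the smallest $q$ such that each of them admits non-negative weights with at most $q$ non-zero entries and $\mathcal L(w)\le\varepsilon$.

**Corollary 1.** *Fix $K_0$. Suppose that $TR^2\ge r\log r$, that $K=\lfloor\log T/\log(r/R^2)\rfloor\le K_0$, and that $r$ exceeds a constant depending on $K_0$. Then*

$$q^*\asymp\min\{r^{K+1},\ TR^{2K}\}, \tag{4}$$

*with constants depending only on $K_0$. Allowing negative weights does not change the order.*

The size is thus a staircase in the accuracy of the pilot. As the pilot improves, $q^*$ alternates between falling as a power of $R$ and resting at an integer power of $r$.

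To interpret (4), suppose that a pilot of effective size $q_0$ gives $R^2=r/q_0$. This is the usual parametric scaling up to logarithms, and we use it only for illustration. Then $K=\lfloor\log T/\log q_0\rfloor$.

Agassi et al. (2024) recommend $q_0\asymp m$. With $q_0=m$ and $1/m<\varepsilon\le1/\log r$, we get

$$q^*\asymp\min\{r^2,\ r/\varepsilon\}.$$

The number of events has disappeared from the answer.

One may also choose $q_0$ to minimize the total size $q_0+q^*$. For $r=T^a$ with $0<a<1$, the optimal total is $T^{\gamma+o(1)}$, where

$$\gamma=\min_{K\ge1}\max\Big\{Ka,\ \frac{1+Ka}{K+1}\Big\}.$$

This exponent is below $1/2$ exactly when $a<1/4$, and it tends to zero with $a$.

A fixed $R$ corresponds to a crude pilot, or to one subsample that must serve substantially different models. Here the transition occurs in polylogarithmic dimension.

**Corollary 2.** *Fix $R\in(0,1]$, and restrict attention to data sets with $\mu(X_i^Tb)\le1/T$ for all $i\in\mathcal N$. Let $T\to\infty$ with $\log r/\log\log T\to A$.*

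*(a) If $A\le1$, then $q^*\le T^{o(1)}$.*

*(b) If $1<A<\infty$, then $q^*=T^{(A-1)/(A+1)+o(1)}$.*

*(c) If $A=\infty$ and $r\le T^{a}$ for some fixed $a<1$, then $q^*=T^{1-o(1)}$.*

## 3. Optimal Subsample Size for Cox Regression

### 3.1 Notation and Sampled Risk Sets

Index the events by $t=1,\dots,m$. Let $\mathcal R_t$ be the risk set of event $t$, let $j_t\in\mathcal R_t$ be the case, and let $X_{tj}\in\mathbb R^r$ be the covariates of subject $j$ at that time. The log partial likelihood is

$$\ell(\beta)=\sum_{t=1}^m\Big\{X_{tj_t}^T\beta-\log\sum_{j\in\mathcal R_t}e^{X_{tj}^T\beta}\Big\}.$$

No relation between the risk sets is assumed. Time-dependent covariates and coefficients, left truncation, strata and Breslow ties are therefore all covered. Risk sets containing only the case contribute nothing and are omitted.

Let $p_{tj}\propto\exp(X_{tj}^Tb)$ be the pilot probabilities on $\mathcal R_t$. Center the covariates so that $\sum_jp_{tj}X_{tj}=0$, which leaves $\ell$ unchanged. Set

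$$H=\sum_{t,j}p_{tj}X_{tj}X_{tj}^T,\qquad \mathcal B=\Big\{\beta:\max_{t,j}|X_{tj}^T(\beta-b)|\le R\Big\},$$

and assume that $H$ is invertible.

Different events may share no rows, so a subsample with fewer than $m$ rows must in general discard events as well. We therefore sample risk sets, in the spirit of Borgan, Goldstein and Langholz (1995). A *sampled risk set* $e=(t,j_1,\dots,j_c)$ consists of an event and $c$ controls from $\mathcal R_t\setminus\{j_t\}$, with repetition allowed. Its contribution is the weighted partial likelihood term

$$\ell_e(\beta)=X_{tj_t}^T\beta-\log\Big\{e^{X_{tj_t}^T\beta}+\sum_{i=1}^c\frac{1-p_{tj_t}}{c\,p_{tj_i}}\,e^{X_{tj_i}^T\beta}\Big\}.$$

A subsample is a weighted collection of such sets, with objective $\ell_W=\sum_eW_e\ell_e$. Its loss $\mathcal L(W)$ is defined as in (1). Lemma 1 holds with $e^{4R}$ in place of $e^{2R}$, including when some $W_e$ are negative.

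### 3.2 Subsample Size Based on Relative Efficiency

**Theorem 4.** *Let $R\le1/8$ and $K\ge1$, and let $q$ satisfy (2). The following hold for every data set and every pilot.*

*(a) For each $c\ge1$, there are at most $q$ sampled risk sets, with $c$ controls each and positive weights, such that*

$$\mathcal L(W)\le C\,\frac mq(4R)^{2K}+C\,\frac{mR^2}{rc^2}.$$

*(b) Let $J=K+\lceil\log q/\{2\log(1/(2R))\}\rceil$. There are at most $q$ sampled risk sets, with at most $8J^4$ controls each and real weights satisfying $\sum_e|W_e|\le2m$, such that*

$$\mathcal L(W)\le C\,\frac mq(4R)^{2K}.$$

The second term in (a) is the bias of a ratio estimator. Part (b) removes it by extrapolating in $1/c$. When $R^2=r/m$, part (a) with $K=1$ already gives loss $\varepsilon$ with $O\{r(\log r+\varepsilon^{-1})\}$ sets of $O(\varepsilon^{-1/2})$ controls each, and with positive weights.

**Theorem 5.** *Let $K$, $L$ and $N$ be as in Theorem 2. There is a family of right-censored data sets, with $m$ events, at most $r$ time-fixed covariates and pilot $b=0$, having the following property. Suppose that a randomized summary of the entire data set determines a function $U$, and that on every data set in the family*

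$$E\|U(\beta)-\nabla\ell(\beta)\|_{H^{-1}}^2\le\varepsilon r\qquad\text{for every }\beta\in\mathcal B.$$

*Then the summary has more than $N/6$ bits.*

**Corollary 3.** *Assume the conditions of Corollary 1, with $R\le1/8$ and $\varepsilon\le1$. Consider weighted collections of sampled risk sets with $\sum_e|W_e|\le2m$. The worst-case total number of rows needed for $\mathcal L(W)\le\varepsilon$ is $\min\{r^{K+1},TR^{2K}\}$, up to constants depending on $K_0$ and powers of $\log T$.*

## 4. Discussion

The familiar requirement of many controls per case is nearly unavoidable when the pilot is crude and the dimension is large. When the pilot is accurate, it is a consequence of drawing rows independently. Equation (4) describes the passage between these two situations.

The results have several limitations.

- They concern subsample size. The constants have not been optimized, and we make no claim that Algorithm 1 is faster than existing methods for a single fit.
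- The radius $R$ is an input, and the guarantees apply to fits within $\mathcal B$.
- The lower bounds are conditional on the data and do not assume a correct model. Theorem 2(b) therefore does not exclude further savings by estimators that rely on the model and treat the cases as additional draws from a tilted covariate distribution.
- For Cox regression we prove existence, without an efficient algorithm, and we do not treat the baseline hazard. We do not know whether positive weights suffice in Theorem 4(b).

---

# Supplementary Material

## S1. Additional Technical Details

### S1.1 The Logistic Function

Since $|\mu''|\le\mu'$, we have $e^{-|z|}\le\mu'(t+z)/\mu'(t)\le e^{|z|}$. We also need two bounds on higher derivatives.

First, if $1\le\rho\le K$ and $\rho\le\max(1,|t|-1)$, then

$$|\mu^{(K)}(t)|\le8\,K!\,(e/\rho)^K\mu'(t). \tag{S.1}$$

By symmetry we may take $t\le0$. On the disc $|\zeta|\le\rho$, either $|\operatorname{Im}\zeta|\le1$ or $\operatorname{Re}(t+\zeta)\le-1$. In both cases $|1+e^{t+\zeta}|\ge1/2$, so $|\mu(t+\zeta)|\le2e^{t+\rho}\le8e^K\mu'(t)$. Cauchy's estimate gives (S.1).

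Second, for $t<0$ we have $\mu^{(K)}(t)=\sum_{j\ge1}(-1)^{j-1}j^Ke^{jt}$. Since $j\le2^{j-1}$,

$$e^t/2\le\mu^{(K)}(t)\le3e^t/2\qquad\text{whenever }2^Ke^t\le1/3. \tag{S.2}$$

### S1.2 Proof of Lemma 1

Adding the first-order conditions of the two maximizers gives

$$\{\nabla\ell(\widehat\beta)-\nabla\ell_w(\widetilde\beta)\}^T(\widehat\beta-\widetilde\beta)\ge0.$$

This does not require $\ell_w$ to be concave. On $\mathcal B$ we have $-\nabla^2\ell\succeq e^{-R}H$. Therefore

$$e^{-R}\|\widehat\beta-\widetilde\beta\|_H^2\le\{\nabla\ell(\widetilde\beta)-\nabla\ell(\widehat\beta)\}^T(\widehat\beta-\widetilde\beta)\le\{\nabla\ell(\widetilde\beta)-\nabla\ell_w(\widetilde\beta)\}^T(\widehat\beta-\widetilde\beta).$$

The Cauchy–Schwarz inequality completes the proof.

In the Cox model, the risk-set probabilities on $\mathcal B$ are at least $e^{-2R}p_{tj}$. Writing each variance as a minimum over centers gives $-\nabla^2\ell\succeq e^{-2R}H$, and the same argument applies. ∎

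### S1.3 The Thinning Lemma

**Lemma S1.** *For $e$ in a finite set, let $a_e>0$, let $\phi_e\in\mathbb R^d$, and let $A_e$ be a positive semidefinite $r\times r$ matrix. Suppose that $\sum a_e\le m$ and $\sum a_eA_e\preceq\mathbf I$. Let $B$ be the unit ball of a norm $\|\cdot\|$ on $\mathbb R^r$. Let $G_e:B\to\mathbb R^r$ satisfy $G_e(0)=0$ and*

$$|u^T\{G_e(\delta)-G_e(\delta')\}|\le\eta\,\|\delta-\delta'\|\,(u^TA_eu)^{1/2}\qquad\text{for all }u\in\mathbb R^r. \tag{S.3}$$

*Let $q\ge C\{d+r\log(2r)\}$, and run Step 2 of Algorithm 1 from $w\equiv1$, with $a_e$ in place of $v_i$. It returns $w\ge0$ with at most $q$ non-zero entries, $\sum(w_e-1)\phi_e=0$ and $\sum(w_e-1)a_e=0$. Moreover, $Z(\delta)=\sum(w_e-1)a_eG_e(\delta)$ satisfies*

$$E\sup_{\delta\in B}|Z(\delta)|^2\le C\eta^2\frac{rm}q,\qquad E\{u^TZ(\delta)\}^2\le C\eta^2\frac mq|u|^2\quad(\delta\in B).$$

*Proof.* **Invariants.** Every round preserves $\sum w_e\phi_e$, $\sum w_ea_e\le m$ and $\sum w_ea_e\operatorname{tr}A_e\le r$. By Markov's inequality $|I|\ge\nu/2$, and so $|I|\ge10(d+2)$.

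Let $\nu_1,\nu_2,\dots$ be the support sizes at the start of successive rounds. They exceed $q$ and fall by at least 10% each time, so

$$\sum_j\nu_j^{-1/2}\le20\,q^{-1/2}. \tag{S.4}$$

By (S.4) and the test in (iii), $\sum w_ea_eA_e\preceq2\mathbf I$ throughout, provided $C$ is large.

**Many weights vanish.** Let $\Pi$ be the projection in (ii). It is odd, Lipschitz and piecewise affine. At almost every $x$, its Jacobian is the orthogonal projection onto the direction space of the face whose relative interior contains $\Pi(x)$. If $F$ coordinates of $\Pi(x)$ lie in $(-1,1)$, that space has dimension at least $F-d-2$.

Gaussian integration by parts, applied to $s=\Pi(8g)$, gives

$$8\,E(F-d-2)\le E\,g^Ts\le E\sum_{e\in I}|g_e|=|I|\sqrt{2/\pi}.$$

Thus $EF\le|I|/5$. By symmetry, the expected number of entries equal to $-1$ is at least $2|I|/5$. This number is at most $|I|$, so it is at least $|I|/5\ge\nu/10$ with probability at least $1/4$.

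**Gaussian comparison.** The Maurey–Pisier inequality (Pisier, 1986, Theorem 2.2) states that, for a Lipschitz map $f$ with $Ef(g)=0$ and a convex function $\Phi$,

$$E\Phi\{f(g)\}\le E\Phi\{(\pi/2)\nabla f(g)g'\},$$

where $g'$ is an independent copy of $g$. Here $\nabla f(g)$ is 8 times an orthogonal projection. Jensen's inequality, conditionally on $g$, therefore gives

$$E\Phi(s)\le E\Phi(4\pi g). \tag{S.5}$$

**Acceptance.** For symmetric $r\times r$ matrices $B_e$, we have $E\|\sum g_eB_e\|_{\rm op}\le\{2\log(2r)\|\sum B_e^2\|_{\rm op}\}^{1/2}$ (Tropp, 2012). For $B_e=w_ea_eA_e$ and $e\in I$, we have $B_e^2\preceq(4r/\nu)B_e$, so $\|\sum B_e^2\|_{\rm op}\le8r/\nu$. By (S.5),

$$E\Big\|\sum_{e\in I}s_eB_e\Big\|_{\rm op}\le16\pi\sqrt{r\log(2r)/\nu}.$$

The norm test thus fails with probability at most $1/8$, and a draw is accepted with probability at least $1/8$. Conditioning on acceptance multiplies the expectation of any non-negative variable by at most 8.

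**Error of one round.** For $\delta\in B$ and $|u|\le1$, consider the Gaussian process

$$Y_{\delta,u}=\sum_{e\in I}g_ew_ea_e\,u^TG_e(\delta),$$

which vanishes at $\delta=0$. Use (S.3), the bound $w_ea_e\le4m/\nu$, and $\sum w_ea_eA_e\preceq2\mathbf I$. They give

$$E(Y_{\delta,u}-Y_{\delta',u'})^2\le C\eta^2\frac m\nu\big(\|\delta-\delta'\|+|u-u'|\big)^2.$$

The unit ball of any norm on $\mathbb R^r$ is covered by $(3/x)^r$ balls of radius $x\le1$. Dudley's inequality and Gaussian concentration (Vershynin, 2018) then give $E\sup Y_{\delta,u}^2\le C\eta^2rm/\nu$.

Let $Z_j$ be the supremum over $B$ of the norm of the change in $Z$ during round $j$. By (S.5) and the acceptance bound, $E(Z_j^2\mid\text{past})\le C\eta^2rm/\nu_j$.

**Summing over rounds.** By the Cauchy–Schwarz inequality and (S.4),

$$\Big(\sum_jZ_j\Big)^2\le20\,q^{-1/2}\sum_j\nu_j^{1/2}Z_j^2.$$

Taking expectations and using (S.4) again proves the first bound. For fixed $\delta$ and unit $u$, we have $EY_{\delta,u}^2\le C\eta^2m/\nu$, and the same summation proves the second. ∎

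The proof is unchanged if the constraints are imposed within blocks of at least $10(d+2)$ rows, since their total number is then at most $|I|/10$.

### S1.4 A Decoding Lemma

**Lemma S2.** *Let $f_1,\dots,f_N$ be orthogonal vectors of norm $\tau>0$ in a Hilbert space, and let $\xi$ be uniform on $\{\pm1\}^N$. Suppose that $U$ is computed from a summary of $\xi$ and from independent shared randomness, and that $E\|U-\sum_l\xi_lf_l\|^2\le N\tau^2/4$. Then the summary has more than $N/6$ bits.*

*Proof.* Estimate $\xi_l$ by the sign of $\langle U,f_l\rangle$. Each wrong sign adds at least $\tau^2$ to the squared error, so the average error probability is at most $1/4$. Let $h_2$ be the binary entropy. By Fano's inequality and the concavity of $h_2$, the summary carries at least $N\{1-h_2(1/4)\}>N/6$ bits of information about $\xi$, given the shared randomness. ∎

## S2. Logistic Regression: Proofs

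### S2.1 Proof of Theorem 1

Apply Lemma S1 with $a_i=v_i$ and $\|\delta\|=\max_{i\in\mathcal N}|X_i^T\delta|/R$. Then $\sum v_iA_i=\mathbf I$, and $\phi_i$ has fewer than $\binom{r+K}K$ entries.

Let $t_i=X_i^Tb$, and define

$$\psi_i(z)=\mu(t_i+z)-\sum_{k<K}\frac{\mu^{(k)}(t_i)}{k!}z^k,\qquad G_i(\delta)=-\frac{\psi_i(X_i^T\delta)}{v_i}H^{-1/2}X_i .$$

The calibration constraints cancel all terms of the score error of degree less than $K$. Hence

$$H^{-1/2}\{\nabla\ell_w-\nabla\ell\}(b+\delta)=\sum_{i\in\mathcal N}(w_i-1)v_iG_i(\delta).$$

For $|z|\le R\le1$, Taylor's theorem and (S.1) give

$$|\psi_i'(z)|\le\frac{R^{K-1}}{(K-1)!}\cdot8K!\,(e/\rho)^K\cdot e\,v_i .$$

So (S.3) holds with $\eta=8eK(eR/\rho)^K\le8e(6R/\rho)^K$. Both claims follow from Lemma S1. ∎

### S2.2 Proof of Theorem 2

Let $\theta$ be a sufficiently small absolute constant such that $1/\theta$ is an integer. Constants $C$ in this proof do not depend on $\theta$. Put $h=\theta R/K$.

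**The non-cases.** Use an intercept and $K+1$ blocks of $L$ coordinates. Index the blocks by $f=0,\dots,K$ and their coordinates by $a\in\mathbb Z_L$.

Let $\mathcal C\subseteq\mathbb Z_L^{K+1}$ be a union of $N/L$ orbits of the shift $l\mapsto l+(1,\dots,1)$. Its $N$ elements are called cells. For each $f$ and $a$, exactly $N/L$ cells have $l_f=a$.

For $l\in\mathcal C$ and $s\in\{\pm1\}^{K+1}$, let $x_{l,s}$ have intercept 1, entry $s_f$ at position $(f,l_f)$ for each $f$, and zeros elsewhere. Given $\xi\in\{\pm1\}^{\mathcal C}$, include $x_{l,s}$ as a non-case

$$M(1+\theta\,\xi_l\,s_0s_1\cdots s_K)$$

times. Here $M$ is any multiple of $1/\theta$ for which $n_0=2^{K+1}NM\ge2^Km/\theta$. The *reference design* has all multiplicities equal to $M$.

**The pilot and the cases.** Let $b=(\alpha,0,\dots,0)^T$, with $\alpha$ chosen below. For $y\in\{\pm1\}^{KL}$, let $\beta_y$ have intercept $\alpha$, zeros in block 0, and entry $hy_{f,a}$ at $(f,a)$ for $f\ge1$. Then $\beta_y\in\mathcal B$.

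Let $x_y'$ be the mean of the reference rows, weighted by $\mu(x^T\beta_y)$. The data set indexed by $(\xi,y)$ has $m$ cases, all with covariate vector $x_y'$.

Write $S=s_1+\dots+s_K$ for a sum of independent uniform signs. The vector $x_y'$ has intercept 1, zeros in block 0, and entries $\kappa y_{f,a}/L$ elsewhere, where

$$\kappa=\frac{E\,s_1\mu(\alpha+hS)}{E\,\mu(\alpha+hS)}\in[0,h].$$

By continuity, we can choose $\alpha$ to solve

$$m\{1-\mu(\alpha+Kh\kappa)\}=n_0\,E\mu(\alpha+hS).$$

This choice does not depend on $\xi$ or $y$. It makes the score of the reference design vanish at $\beta_y$.

The equation implies $\mu(\alpha-\theta)\le m/n_0$, so $2^Ke^{\alpha+1}\le1/3$. With $v=\mu'(\alpha)$, it also implies $m/4\le n_0v\le m$. The upper bound uses the convexity of $\mu$ on the negative half-line.

The reference design has information $H_0=n_0v\operatorname{diag}(1,\mathbf I/L)$, and $(1-\theta)H_0\preceq H\preceq(1+\theta)H_0$.

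**The signal.** Let $\chi_l(y)=\prod_{f\ge1}y_{f,l_f}$ and

$$\gamma=v^{-1}E\{s_1\cdots s_K\,\mu(\alpha+hS)\}=v^{-1}h^KE\mu^{(K)}(\alpha+hV),$$

where $V$ is a sum of $K$ independent uniform variables on $[-1,1]$. By (S.2), $h^K/2\le\gamma\le4h^K$.

The linear predictors at $\beta_y$ do not involve $s_0$. Summing over $s_0$ shows that $\Delta_\xi(y)=H_0^{-1}\nabla\ell(\beta_y)$ vanishes outside block 0, and that

$$\Delta_\xi(y)_{0,a}=-\theta\gamma\frac LN\sum_{l:\,l_0=a}\xi_l\chi_l(y). \tag{S.6}$$

Consider vector-valued functions of a uniform $y$, with squared norm $E_y\|\cdot\|_{H_0}^2$. By (S.6), $\Delta_\xi=\sum_l\xi_lf_l$, where the $f_l$ are orthogonal and have squared norm

$$\tau^2=n_0v\,\theta^2\gamma^2L/N^2.$$

Since $r\le2(K+1)L$, condition (3) with $c_*$ small enough gives

$$N\tau^2\ge32\,\varepsilon r. \tag{S.7}$$

**Part (a).** Expand coordinate $(0,a)$ of $\{\nabla\ell_w-\nabla\ell\}(\beta_y)$ in Walsh characters of $y$. A row of cell $l$ depends on $y$ only through $y_{1,l_1},\dots,y_{K,l_K}$. So if $l_0=a$, the coefficient of $\chi_l$ involves only the rows of cell $l$.

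If no row of that cell is retained, the coefficient equals $\theta\gamma\xi_ln_0v/N$. At least $N/2$ cells have no retained row. By Parseval's identity,

$$E_y\|\{\nabla\ell_w-\nabla\ell\}(\beta_y)\|_{H_0^{-1}}^2\ge N\tau^2/2.$$

Hence $r\mathcal L(w)\ge N\tau^2/4>\varepsilon r$.

**The MLE lies in $\mathcal B$.** Let $\omega=R/\{8(K+1)\}$, so that $h\le16\theta\omega$. Consider the box in which the intercept is within $R/2$ of $\alpha$ and all other coordinates lie in $[-\omega,\omega]$. The box is contained in $\mathcal B$. We show that the score points inward on each face.

The intercept component of the score vanishes at $\beta_y$, and it decreases when the linear predictors increase. On the face where the intercept is $\alpha+R/2$, every linear predictor exceeds its value at $\beta_y$. This includes the cases, since $x_y'$ is a convex combination of the rows. So the component is negative on that face, and likewise positive on the opposite face.

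Now take the face $\beta_{f,a}=\omega$. The partial derivative in $\beta_{f,a}$ has three parts.

- The cases contribute at most $m\kappa/L\le64\theta\omega n_0v/L$.
- The reference multiplicities contribute at most $-e^{-1}\omega n_0v/L$, by pairing the two values of $s_f$.
- The terms containing $\xi$ contribute at most $e\theta\omega n_0v/L$ in absolute value, by pairing the two values of one other sign.

The total is negative for small $\theta$. The opposite face is symmetric. So the maximizer over the box is interior, and by concavity it is $\widehat\beta_{MLE}$.

**Part (b).** By (S.6), the entries of $\Delta=\Delta_\xi(y)$ are at most $\theta\gamma$ in absolute value. On the segment from $\beta_y$ to $\beta_y+\Delta$, all linear predictors are therefore within $2\theta R$ of $\alpha$.

On this segment, the non-cases contribute between $(1-C\theta)H_0$ and $(1+C\theta)H_0$ to $-\nabla^2\ell$. Jensen's inequality gives $x_y'x_y'^T\preceq2H_0/(n_0v)$, so the cases contribute at most $4(m/n_0)H_0\preceq4\theta H_0$. It follows that

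$$\|\nabla\ell(\beta_y+\Delta)\|_{H_0^{-1}}\le C\theta\|\Delta\|_{H_0}.$$

By strong concavity on $\mathcal B$, for small $\theta$,

$$\|\widehat\beta_{MLE}-\beta_y-\Delta\|_{H_0}\le C\theta\|\Delta\|_{H_0}\le\tfrac14\|\Delta\|_{H_0}. \tag{S.8}$$

Suppose that $E\|\widetilde\beta-\widehat\beta_{MLE}\|_H^2\le\varepsilon r$ for all $(\xi,y)$. The cases depend only on $y$, and the summary depends only on $\xi$. So the function $U(y)=\widetilde\beta-\beta_y$ can be computed from the summary. By (S.7) and (S.8),

$$\big(E\,E_y\|U-\Delta_\xi\|_{H_0}^2\big)^{1/2}\le\sqrt{2\varepsilon r}+\tfrac14\tau\sqrt N\le\tfrac12\tau\sqrt N .$$

Lemma S2 shows that the summary has more than $N/6$ bits. ∎

### S2.3 Proof of Theorem 3

Constants in this proof may depend on $K$. Write $n=n_0$, $v=\mu'(\alpha)$, $L=\lfloor(r-1)/(K+1)\rfloor$ and $D=L^{K+1}$.

Take $K+1$ disjoint blocks $Z_{i0},\dots,Z_{iK}\in\{\pm1\}^L$ of the covariates of row $i$. Let $U_i=Z_{i0}\otimes\dots\otimes Z_{iK}$, so that $|U_i|^2=D$.

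We first establish a restricted isometry bound, following the method of Adamczak et al. (2011) and Guédon et al. (2017).

**Lemma S3.** *Let $\Gamma=e(8\log n)^{(K+1)/2}$ and $q\le D/\{24\Gamma(1+\log n)\}^2$. With probability tending to one, every $w\in\mathbb R^n$ with at most $q$ non-zero entries satisfies $|\sum w_iU_i|^2\ge D|w|^2/2$.*

*Proof.* A polynomial of degree $k$ in independent signs has $L_p$ norm at most $(p-1)^{k/2}$ times its $L_2$ norm, for $p\ge2$ (O'Donnell, 2014, Theorem 9.21). Taking $p=8\log n$ gives $\Pr(|U_j^Tu|>\Gamma|u|)\le n^{-8}$ for every fixed $u$.

Write $U_I$ for a signed sum $\sum_{i\in I}\pm U_i$. Call $j\notin I$ exceptional for $U_I$ if $|U_j^TU_I|>\Gamma|U_I|$. By independence, the probability that some signed sum has more than $|I|/2$ exceptional indices is at most

$$\sum_{s\ge1}(2n)^s\,n^{-7(s+1)/2}\to0 .$$

Assume that this does not happen, and let $F=\max_{1\le|I|\le q}|U_I|/\sqrt{|I|}$, with the maximum also over signs.

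Let $I$ and $J$ be disjoint, with sizes $s\le t\le q$. The non-exceptional indices of $J$ contribute at most $t\Gamma F\sqrt s$ to $|U_I^TU_J|$. At most $s/2$ indices of $J$ remain. Apply the same argument to these indices and $I$, with the roles exchanged, and continue. The smaller size halves at each step, so

$$|U_I^TU_J|\le\Gamma F\Big(t\sqrt s+s^{3/2}\sum_{j\ge1}2^{1-3j/2}\Big)\le3\Gamma F\sqrt{q\,st}. \tag{S.9}$$

For a uniformly random set $I$ of indices,

$$\sum_{i\ne j}w_iw_jU_i^TU_j=4E\Big(\sum_{i\in I}w_iU_i\Big)^T\Big(\sum_{j\notin I}w_jU_j\Big). \tag{S.10}$$

Applying (S.9) and (S.10) to signed indicator vectors gives $F^2\le D+6\Gamma F\sqrt q$. Hence $F\le2\sqrt D$.

Sorting entries by magnitude writes any vector $w$ as $\sum_j\lambda_jw^{(j)}$, where $w^{(j)}$ is the signed indicator of its $j$ largest entries and $\lambda_j\ge0$. Summation by parts gives $\sum_j\lambda_j\sqrt j\le|w|\sqrt{1+\log n}$. Apply this to both factors in (S.10) and use (S.9). The absolute value of (S.10) is then at most $12\Gamma\sqrt{Dq}\,(1+\log n)|w|^2\le D|w|^2/2$. ∎

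With probability tending to one, we also have $|\sum U_i|^2\le nD\log n$, by Markov's inequality, and $0\prec H\preceq Cnv\mathbf I$, by the standard singular-value bounds for sub-Gaussian matrices (Vershynin, 2018). Work on these events.

Let $w$ have $q$ non-zero entries and $\mathcal L(w)\le\varepsilon$. We may assume that $q\le n/(32\log n)$ and that $q$ satisfies the condition of Lemma S3, since otherwise the conclusion holds.

The intercept component of the score error at $b$ gives $(\sum w_i-n)^2\le Cn^2r\varepsilon/m\le n^2/4$. So $\|w\|_1\ge n/2$. Lemma S3 and the inequality $|w|^2\ge\|w\|_1^2/q$ then give

$$\Big|\sum(w_i-1)U_i\Big|^2\ge\frac{D\|w\|_1^2}{8q}. \tag{S.11}$$

Put $h=R/\sqrt{C_1KL\log n}$, with $C_1$ large. For uniform $y\in\{\pm1\}^{KL}$, let $\beta_y$ have intercept $\alpha$, entries $hy$ in blocks $1,\dots,K$, and zeros elsewhere. By Hoeffding's inequality, $\Pr_y(\beta_y\notin\mathcal B)\le2n^{1-C_1/2}$.

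Let $\mathcal E(y)\in\mathbb R^L$ be block 0 of the score error at $\beta_y$. Its Walsh coefficients at the characters $\prod_{f\ge1}y_{f,l_f}$ are the entries of $\gamma'\sum(1-w_i)U_i$, where

$$\gamma'=h^KE\mu^{(K)}(\alpha+hV).$$

Here $V$ is a sum of $K$ uniform variables on $[-1,1]$ and $KL-K$ signs, all independent. We have $|hV|\le1$ except with probability $2n^{-C_1/2}$. Also $\mu^{(K)}$ is bounded and $v=m/n\ge1/n$. So (S.2) gives $\gamma'\ge h^Kv/C$. By Parseval's identity and (S.11),

$$E_y|\mathcal E(y)|^2\ge\frac{h^{2K}v^2D\|w\|_1^2}{Cq}. \tag{S.12}$$

For every $y$ we have $|\mathcal E(y)|^2\le9L\|w\|_1^2$. The quantities $1/h$, $1/v$, $L$ and $q$ are bounded by fixed powers of $n$. So for large $C_1$, the event $\beta_y\notin\mathcal B$ contributes at most half of the right side of (S.12).

When $\beta_y\in\mathcal B$, we have $|\mathcal E(y)|^2\le Cnvr\varepsilon$. Combining these bounds with $\|w\|_1\ge n/2$ yields

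$$q\ge\frac{h^{2K}D\,nv}{Cr\varepsilon}\ge\frac{mR^{2K}}{C\varepsilon(\log n)^K}.\qquad∎$$

### S2.4 Proofs of Corollaries 1 and 2

For Corollary 1, the assumptions give $K\ge1$. The definition of $K$ gives $r^K\le TR^{2K}$ and $TR^{2K+2}<r^{K+1}$. Also $r\log r\le TR^{2K}$.

Theorem 1 with order $K$ gives $q^*\lesssim TR^{2K}$. With order $K+1$ it gives $q^*\lesssim r^{K+1}$. For large $r$, the right side of (3) is at least $L$. Theorem 2(a), with the largest admissible $N$, gives the matching lower bound.

For Corollary 2(b), take $K=\lceil\log T/\{(A+1)\log\log T\}\rceil$. Then $\rho=K$, $K^K=T^{1/(A+1)+o(1)}$ and $C^K=T^{o(1)}$. The four quantities

$$\binom{r+K}K,\qquad L^{K+1},\qquad T(6R/K)^{2K},\qquad T(c_*R/K)^{2K}$$

all equal $T^{(A-1)/(A+1)+o(1)}$. Apply Theorems 1 and 2(a), taking $n_0$ large enough in the latter that $\mu(\alpha)\le1/T$.

Part (a) follows by letting $A$ decrease to 1, because (2) is monotone in $r$.

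For part (c), Theorem 1 with $K=1$ gives $q^*\le CT$. For the lower bound, take $K=\lceil2\log T/\log r\rceil$. Then $K\log K=o(\log T)$ and $L^{K+1}\ge T$, so (3) allows $N=T^{1-o(1)}$. ∎

## S3. Cox Regression: Proofs

### S3.1 Proof of Theorem 4

**Sampled risk sets as random measures.** For $e=(t,j_1,\dots,j_c)$, let $Q_e$ put mass $p_{tj_t}$ on the case and mass $(1-p_{tj_t})/c$ on each control.

Draw the controls independently from $p_t$ restricted to $\mathcal R_t\setminus\{j_t\}$ and renormalized. Let $P_c(e)$ be the resulting probability of $e$, given $t$ and $c$. Then $EQ_e=p_t$.

For a probability measure $Q$ on $\mathcal R_t$, write $\bar X=H^{-1/2}X$ and

$$F_Q(\delta)=\frac{E_Q\bar Xe^{X^T\delta}}{E_Qe^{X^T\delta}},\qquad A_Q=E_Q\bar X\bar X^T,\qquad \sigma_Q(u)=(u^TA_Qu)^{1/2}.$$

Then $H^{-1/2}\nabla\ell_e(b+\delta)=\bar X_{tj_t}-F_{Q_e}(\delta)$. The full score has the same form, with $p_t$ in place of $Q_e$, summed over $t$. Since $\sum_tA_{p_t}=\mathbf I$,

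$$\sum_t\sigma_{p_t}(u)\le\sqrt m\,|u|. \tag{S.13}$$

**Analytic bounds.** Write $|\delta|_\infty=\max_{t,j}|X_{tj}^T\delta|$. For complex $\delta$ with $|\delta|_\infty\le1/2$, the denominator of $F_Q$ has modulus at least $2-e^{1/2}$. Hence $|u^TF_Q(\delta)|\le5\sigma_Q(u)$.

By Cauchy's estimate, the homogeneous term of degree $k$ of $u^TF_Q$ is at most $5(2|\delta|_\infty)^k\sigma_Q(u)$ in modulus. Let $F_Q^{\ge k}$ be the sum of the terms of degree at least $k$. Then

$$|u^TF_Q^{\ge k}(\delta)|\le10\,(2|\delta|_\infty)^k\sigma_Q(u)\qquad\text{for }|\delta|_\infty\le1/4. \tag{S.14}$$

Apply Cauchy's estimate once more, using (S.14) on $|\delta|_\infty\le2R$. It shows that $F_Q^{\ge K}$ satisfies (S.3), with $\|\delta\|=|\delta|_\infty/R$ and $\eta=10(4R)^K$.

**Thinning.** Let $(\lambda_c)$ be finitely many real numbers with $\sum\lambda_c=1$ and $\sum|\lambda_c|\le2$. Define

$$\ell^\lambda=\sum_e\lambda_{c(e)}P_{c(e)}(e)\,\ell_e ,$$

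where $c(e)$ is the number of controls in $e$. Put $a_e=|\lambda_{c(e)}|P_{c(e)}(e)/2$ and $A_e=A_{Q_e}$, omitting sets with $a_e=0$. Then $\sum a_e\le m$ and $\sum a_eA_e\preceq\mathbf I$.

Let $\varsigma_e$ be the sign of $\lambda_{c(e)}$. Let $\phi_e$ list the Taylor coefficients of degrees $1,\dots,K$ of $\varsigma_ea_e\ell_e$ at $b$, and let $G_e=-\varsigma_eF_{Q_e}^{\ge K}$.

Lemma S1 yields weights $W_e=2\varsigma_ew_ea_e$, of which at most $q$ are non-zero. They satisfy $\sum|W_e|\le2m$ and

$$\sup_{\mathcal B}\|\nabla\ell_W-\nabla\ell^\lambda\|_{H^{-1}}^2\le C\,r\,\frac mq(4R)^{2K}. \tag{S.15}$$

It remains to choose $\lambda$ and to bound the bias

$$H^{-1/2}(\nabla\ell-\nabla\ell^\lambda)(b+\delta)=\sum_t\Big\{\sum_c\lambda_cEF_{Q_e}(\delta)-F_{p_t}(\delta)\Big\}, \tag{S.16}$$

where the expectation is under $P_c$ for event $t$.

**Part (a).** Take a single $c$, with $\lambda_c=1$, so that all non-zero weights are positive. Fix $t$, a unit vector $u$, and $\delta$ with $|\delta|_\infty\le R$. Write $z=X^T\delta$, $x=u^T\bar X$ and $\bar x=u^TF_{p_t}(\delta)$, and define

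$$Y=E_{Q_e}(x-\bar x)e^z,\qquad Z=E_{Q_e}e^z.$$

Then $EY=0$, $Z\ge e^{-R}$ and $u^T(F_{Q_e}-F_{p_t})=Y/Z$. Therefore

$$|E(Y/Z)|=|E\{Y(1/Z-1/EZ)\}|\le e^{2R}\operatorname{sd}(Y)\operatorname{sd}(Z).$$

For any function $f$, we have $\operatorname{Var}(E_{Q_e}f)\le E_{p_t}f^2/c$. Applying this to $e^z-1$ and to $(x-\bar x)e^z$ gives

$$\operatorname{sd}(Z)\le(e^R-1)/\sqrt c,\qquad \operatorname{sd}(Y)\le e^R\sigma_{p_t}(u)/\sqrt c .$$

By (S.13), the norm of (S.16) is at most $CR\sqrt m/c$. Together with (S.15), this proves (a).

**Part (b).** We need an extrapolation rule with bounded coefficients. Related rules were constructed by Low, Kliuchnikov and Wiebe (2019).

Let $P$ be a polynomial of degree less than $J$, and let $\|P\|$ be its supremum norm on $[0,1/(2J^2)]$. The Markov brothers' inequality gives $|P'|\le4J^4\|P\|$ on this interval. Every point of the interval is within $1/(8J^4)$ of some node $1/c$, with $c$ an integer and $2J^2\le c\le8J^4$. Hence

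$$|P(0)|\le\|P\|\le2\max_c|P(1/c)|.$$

By the Hahn–Banach theorem, there are $\lambda_c$ with $\sum|\lambda_c|\le2$ such that $\sum_c\lambda_cP(1/c)=P(0)$ for all such $P$. In particular $\sum\lambda_c=1$.

The term of degree $k$ of $F_{Q_e}$ is a sum of products of at most $k+1$ moments of $Q_e$. Each moment is an affine function of a sample mean of $c$ independent draws. Expanding according to which draws coincide shows that the expectation of such a product is a polynomial in $1/c$ of degree at most $k$. Its value at zero is the product of the corresponding moments of $p_t$.

So all terms of degree less than $J$ cancel in (S.16). By (S.14), (S.13) and $E\sigma_{Q_e}(u)\le\sigma_{p_t}(u)$, the remainder has norm at most $30(2R)^J\sqrt m$. The choice of $J$ gives $(2R)^{2J}\le(2R)^{2K}/q$. Together with (S.15), this proves (b). ∎

### S3.2 Proof of Theorem 5

Take the non-cases of Section S2.2 without the intercept, and censor them after the last event. Add $m$ cases with zero covariates and distinct failure times. Drop the intercept from $\beta_y$ as well.

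At $b=0$, every risk set has mean zero, so $\beta_y\in\mathcal B$. Since $n_0\ge m$,

$$\frac m{4L}\mathbf I\preceq H\preceq\frac{2m}L\mathbf I .$$

Let $S(\beta)$ be the sum of $e^{x^T\beta}$ over the non-cases. Then

$$\nabla\ell=-\sum_{j=1}^m\frac{\nabla S}{j+S},\qquad S(\beta_y)=n_0\cosh^Kh .$$

Coordinate $(0,a)$ of $\nabla S(\beta_y)$ equals $\theta(n_0/N)\sinh^K(h)\sum_{l:\,l_0=a}\xi_l\chi_l(y)$. So coordinate $(0,a)$ of the score is

$$-\kappa'\sum_{l:\,l_0=a}\xi_l\chi_l(y),\qquad \kappa'\ge\frac{\theta m\tanh^Kh}{2N},$$

where $\kappa'$ does not depend on $\xi$ or $y$.

Give functions of $y$ with values in block 0 the squared norm $\{L/(2m)\}E_y|\cdot|^2$. This is dominated by $E_y\|\cdot\|_{H^{-1}}^2$ of the full vector. Block 0 of the score has the form $\sum_l\xi_lf_l$, with orthogonal $f_l$ of squared norm $\tau^2=\kappa'^2L/(2m)$.

For small $c_*$, condition (3) gives $N\tau^2\ge4\varepsilon r$. Lemma S2, applied to block 0 of $U(\beta_y)$, completes the proof. ∎

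### S3.3 Proof of Corollary 3

For the upper bound, apply Theorem 4(b) with orders $K$ and $K+1$, as in Section S2.4. In the case that attains the minimum we have $q\lesssim T$, so $J=O(\log T)$.

For the lower bound, use the family of Theorem 5 with $4\varepsilon$ in place of $\varepsilon$, and with the largest admissible $N$. Suppose that each data set admits a subsample with $\mathcal L(W)\le\varepsilon$ and at most $q\le N$ rows.

Each $\nabla\ell_e$ has Euclidean norm at most $\sqrt{K+1}$, and $N\le T$. Rounding every weight to a multiple of $T^{-3/2}/2$ therefore changes the score by at most $\sqrt{\varepsilon r}$ in the $H^{-1}$ norm. The rounded subsample has loss at most $4\varepsilon$.

It is determined by its event indices, covariate patterns and weights, which take $O(qK\log T)$ bits in total. Theorem 5 gives $q\ge N/(CK\log T)$, and $N\asymp\min\{r^{K+1},TR^{2K}\}$. ∎
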